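\documentclass[11pt,a4paper]{article}
\usepackage[utf8]{inputenc}
\usepackage[margin=2.5cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,esint,enumitem}
\usepackage{hyperref}
\setlist[enumerate,1]{label={\rm(\roman*)},leftmargin=2em}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\R}{\mathbb{R}}
\newcommand{\eps}{\varepsilon}
\newcommand{\on}{\omega_\eps^n}
\newcommand{\Oa}{\Omega_\eps^a}
\newcommand{\Ob}{\Omega^b}
\newcommand{\ip}[2]{\langle #1,#2\rangle}

\begin{document}

\title{The brush problem revisited. A short proof of homogenization by a residual estimate.}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\noindent{\bf Key words and phrases:} Homogenization, brush-type domain, Robin condition, residual estimate.\\
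{\bf Mathematical Subject Classification 2020:} 35B27, 35J25.

\begin{abstract}
We give a short proof of the homogenization theorem of Arrieta and Dom\'inguez-de-Tena for the Neumann problem in a brush. The hypotheses are theirs: the model tooth has arbitrary shape, the teeth need not be placed periodically, and their limit density may vanish. We solve the limit problem through a single Robin problem in the body of the brush and insert its solution, averaged over each tooth, into the original equation. The residual is a sum of three explicit terms that tend to zero, and strong convergence in $H^1$ follows directly.
\end{abstract}

\section{Introduction}

A brush consists of a fixed body carrying many thin teeth of fixed height. The homogenization of Neumann problems in such domains goes back to Brizzi and Chalot \cite{BC}. For periodic cylindrical teeth, Mel'nyk \cite{M} proved convergence together with asymptotic estimates, and locally periodic profiles were studied by Aiyappan and Pettersson \cite{AP}. Gaudiello, Guib\'e and Murat \cite{GGM} dispensed with periodicity for cylindrical teeth whose limit density $\theta$ is bounded away from zero.

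Arrieta and Dom\'inguez-de-Tena \cite[Theorem 2.1]{AD} recently proved strong $H^1$ convergence for teeth of general shape, in the spirit of the thin domains of Prizzi and Rybakowski \cite{PR}, and for densities that may vanish. Theirs is the only proof in this generality that we know of. It adapts the unfolding method \cite{CDG} and has five main steps:
\begin{enumerate}
\item the weak limits of the unfolded solutions are identified as $\theta$ times an element of a weighted space, with the right trace \cite[Proposition 4.1]{AD};
\item oscillating test functions remove the horizontal derivatives \cite[Lemma 4.8]{AD};
\item sums of product functions are shown to be dense in the limit space \cite[Appendix A.1]{AD};
\item a truncation of $\theta$ gives the unweighted integrability of the limit \cite[Proposition 4.7]{AD};
\item convergence of the energies turns weak convergence into strong convergence \cite[Section 4.4]{AD}.
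\end{enumerate}

Here we prove the same theorem without these steps, by going from the limit problem to the brush. The limit problem can be solved by a formula, which makes (iv) evident. We then measure how far its solution is from solving the equation in the brush. This is done against all $H^1$ test functions at once, so neither special test functions nor their density are needed, and the resulting estimate is already in the strong norm. No weak limit of the solutions is ever taken.

The theorem, the limit problem and most of the notation come from \cite{AD}. Our averaging operator is the one in their statement, and it is the $L^2$ adjoint of their unfolding operator. Estimating the residual of an approximate solution corrected near the junction is a classical strategy, used for periodic junctions by Mel'nyk \cite{M,M2}. We organize it as in the second Strang lemma for nonconforming finite elements \cite{S}. Eliminating the teeth is an instance of the Dirichlet-to-Neumann reduction of domain decomposition \cite{QV}. Lemma \ref{lem:thin} is the usual weak compactness argument for thin domains and for increasing quadratic forms, see \cite{PR,Si}. Our contribution is to make this strategy work with an $L^2$ source, a merely measurable density and no regularity theory, by means of the identity \eqref{eq:identity} and the correction in Lemma \ref{lem:glue}. None of the results just cited is assumed.

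The paper is arranged as follows. Section \ref{sec:statement} states the problem and the theorem, Section \ref{sec:tools} contains two elementary lemmas, and Section \ref{sec:results} contains the proof.

\section{Statement of the problem}\label{sec:statement}

\subsection{Description of the problem}

Points of $\R^{N+1}$, $N\ge1$, are written $(x,y)$ or $(\xi,y)$, with $y\in\R$. The body is a bounded Lipschitz domain $\Ob\subset\{y<0\}$ containing $\Omega'\times(-1,0)$, where $\Omega'\subset\R^N$ is a domain. The model tooth is a domain $Y$ such that, for some $\delta_0,R_1,L>0$,
\[
\omega\times(0,\delta_0)\subset Y\subset B(0,R_1)\times(0,L),\qquad \partial Y\cap\{y=0\}=\overline\omega\times\{0\}.
\]
Here $\omega\subset\R^N$ is a Lipschitz domain with $0\in\omega$ and $|\omega|=1$. No other regularity of $Y$ is required.

For each $\eps>0$ we are given points $\bar x_\eps^n$ and widths $0<l_\eps^n\le C_0\eps$, $n=1,\dots,N_\eps$, such that the balls $B(\bar x^n_\eps,R_1l^n_\eps)$ are pairwise disjoint and the sets $\on=\bar x_\eps^n+l_\eps^n\omega$ lie in $\Omega'$. The teeth are
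\[
Y_\eps^n=\{(\bar x_\eps^n+l_\eps^n\xi,y):(\xi,y)\in Y\},
\]
and the brush $\Omega_\eps$ is given by
\[
\Oa=\bigcup_nY_\eps^n,\qquad \omega_\eps=\bigcup_n\on,\qquad \Omega_\eps=\Ob\cup\Oa\cup(\omega_\eps\times\{0\}).
\]
On the distribution of the teeth we assume that, as $\eps\to0$,
\begin{equation}\label{eq:theta}
\chi_{\omega_\eps}\overset{*}{\rightharpoonup}\theta\quad\text{in }L^\infty(\Omega').
\end{equation}
Thus $0\le\theta\le1$. We put $\Theta_0=\{x\in\Omega':\theta(x)=0\}$.

Fix $f\in L^2(\R^{N+1})$, and let $u_\eps\in H^1(\Omega_\eps)$ be the solution of the Neumann problem
\begin{equation}\label{eq:main}
\int_{\Omega_\eps}(\nabla u_\eps\cdot\nabla v+u_\eps v)=\int_{\Omega_\eps}fv\qquad\forall v\in H^1(\Omega_\eps).
\end{equation}

\subsection{Main result}

Consider the closed subspace
\[
V=\{\psi\in H^1(Y):\nabla_\xi\psi=0\}
\]
of $H^1(Y)$. The space $H(\theta)$ consists of the pairs $(\varphi^a,\varphi^b)$ such that $\varphi^b\in H^1(\Ob)$, the map $\varphi^a:\Omega'\setminus\Theta_0\to V$ is measurable with $\int\theta(x)\|\varphi^a(x)\|^2_{H^1(Y)}dx<\infty$, and the traces satisfy
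\begin{equation}\label{eq:coupling}
\varphi^a(x)(\xi,0)=\varphi^b(x,0)\qquad\text{for a.e. }x\in\Omega'\setminus\Theta_0,\ \xi\in\omega .
\end{equation}
Write $f^*(x)(\xi,y)=f(x,y)$. The limit problem asks for $(u^a,u^b)\in H(\theta)$ such that
\begin{equation}\label{eq:limit}
\int_{\Ob}(\nabla u^b\cdot\nabla\varphi^b+u^b\varphi^b-f\varphi^b)
+\int_{\Omega'\times Y}\theta\,(\partial_yu^a\,\partial_y\varphi^a+u^a\varphi^a-f^*\varphi^a)=0
\end{equation}
for all $(\varphi^a,\varphi^b)\in H(\theta)$.

\begin{theorem}[Arrieta and Dom\'inguez-de-Tena \cite{AD}]\label{thm:main}
Problem \eqref{eq:limit} has a unique solution $(u^a,u^b)$. Set $u^a=0$ on $\Theta_0$. Then $u^a\in L^2(\Omega';H^1(Y))$, the function
\begin{equation}\label{eq:ubar}
\bar u_\eps^a(x,y)=\fint_{\on}u^a(z)\Big(\frac{x-\bar x_\eps^n}{l_\eps^n},y\Big)\,dz,\qquad (x,y)\in Y_\eps^n,\quad n=1,\dots,N_\eps,
\end{equation}
belongs to $H^1(\Oa)$, and
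\[
\lim_{\eps\to0}\|u_\eps-\bar u_\eps^a\|_{H^1(\Oa)}=0,\qquad \lim_{\eps\to0}\|u_\eps-u^b\|_{H^1(\Ob)}=0 .
\]
\end{theorem}

\begin{remark}
In \cite{AD} the membership is printed as $\bar u^a_\eps\in H^1(\Omega_\eps)$. There, as here, $\bar u^a_\eps$ is defined only on the teeth, so this must be read as $H^1(\Oa)$. The functions $\bar u_\eps^a$ and $u^b$ do not in general match at $y=0$, since the trace of the first is constant on each $\on$.
\end{remark}

\subsection{Overview of the method}

We first write the solution of \eqref{eq:limit} in terms of a scalar function $q\in L^2(\Omega')$, which represents the flux from the body into a tooth placed at $x$. The averaged limit solution then fails to solve \eqref{eq:main} for two reasons: it jumps at $y=0$, and it leaves a residual. We remove the jump in a layer whose height is the width of the tooth, and we compute the residual exactly. The theorem follows by taking the error as a test function.

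\subsection{Notation}

The scalar product of $H^1(S)$ is denoted by $\ip{\cdot}{\cdot}_S$. Constants $C$ do not depend on $\eps$ or $n$, and we assume $C_0\eps\le1$. For a function $v$ on $\Oa$, we set
\[
v^n(\xi,y)=v(\bar x_\eps^n+l_\eps^n\xi,y),\qquad(\xi,y)\in Y .
\]
For $l>0$, $\psi\in H^1(Y)$ and $r$ in the dual space $H^1(Y)'$, we use the norms
\[
\|\psi\|_l^2=\int_Y\big(l^{-2}|\nabla_\xi\psi|^2+|\partial_y\psi|^2+\psi^2\big),\qquad
\|r\|_{l,*}=\sup_{\|\psi\|_l\le1}r(\psi).
\]
Note that $\|r\|_{l,*}$ is nondecreasing in $l$ and is the usual dual norm for $l=1$. Since $|\on|=(l_\eps^n)^N$, a change of variables gives
\begin{equation}\label{eq:scaling}
\int_{\Oa}v=\sum_n|\on|\int_Yv^n,\qquad \|v\|_{H^1(\Oa)}^2=\sum_n|\on|\,\|v^n\|^2_{l_\eps^n}.
\end{equation}

\section{Tools and functional framework}\label{sec:tools}

\subsection{Traces}

We use three textbook facts about a bounded Lipschitz domain $D\subset\R^{N+1}$, see \cite{N}. Every function of $H^1(D)$ extends to a function of $H^1(\R^{N+1})$. The trace operator $H^1(D)\to L^2(\partial D)$ is compact. Poincar\'e's inequality $\|w-\fint_Dw\|_{H^1(D)}\le C_D\|\nabla w\|_{L^2(D)}$ holds. None of them is applied to $Y$ or to $\Omega_\eps$.

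Let $\gamma:H^1(\Ob)\to L^2(\Omega')$ be the trace on $\Omega'\times\{0\}$, which is therefore compact. The trace from the cylinder $\omega\times(0,\delta_0)$ defines a bounded functional on $H^1(Y)$,
\[
m(\psi)=\int_\omega\psi(\xi,0)\,d\xi .
\]
As $\omega$ is connected, a function $\psi\in V$ depends only on $y$ in that cylinder, so its trace is the constant $m(\psi)$. Hence \eqref{eq:coupling} says that $m(\varphi^a)=\gamma\varphi^b$ a.e.\ in $\Omega'\setminus\Theta_0$.

Finally, a function that is $H^1$ in $\Ob$ and in $\Oa$ belongs to $H^1(\Omega_\eps)$ if and only if its two traces agree on each $\on\times\{0\}$. This follows by integrating by parts in the two halves of $\on\times(-1,\delta_0)$. In particular,
\begin{equation}\label{eq:mean}
m(v^n)=\fint_{\on}\gamma v\qquad\forall v\in H^1(\Omega_\eps).
\end{equation}

\subsection{Averaging operators}

\begin{definition}
For $G\in L^2(\Omega';L^2(Y))$ and $g\in L^2(\Omega')$, define $A_\eps G$ on $\Oa$ and $M_\eps g$ on $\Omega'$ by
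\[
(A_\eps G)^n=\fint_{\on}G(z)\,dz,\qquad M_\eps g=\sum_n\chi_{\on}\fint_{\on}g .
\]
\end{definition}

With this notation, \eqref{eq:ubar} reads $\bar u_\eps^a=A_\eps u^a$. We may also apply $A_\eps$ to $f^*$, because
\begin{equation}\label{eq:fstar}
\|f^*\|^2_{L^2(\Omega';L^2(Y))}\le|B(0,R_1)|\,\|f\|^2_{L^2(\R^{N+1})}.
\end{equation}

\begin{lemma}\label{lem:av}
The averaging operators have the following properties.
\begin{enumerate}
\item If $G\in L^2(\Omega';V)$, then $A_\eps G\in H^1(\Oa)$ and, for all $v\in H^1(\Oa)$,
\[
\ip{A_\eps G}{v}_{\Oa}=\sum_n\int_{\on}\ip{G(x)}{v^n}_Y\,dx,\qquad
\|A_\eps G\|^2_{H^1(\Oa)}\le\int_{\omega_\eps}\|G(x)\|^2_{H^1(Y)}\,dx .
\]
\item If $f\in L^2(\R^{N+1})$, then $\|A_\eps f^*-f\|_{L^2(\Oa)}\to0$.
\item If $g\in L^2(\Omega')$, then $M_\eps g\rightharpoonup\theta g$ weakly in $L^2(\Omega')$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) Each average $(A_\eps G)^n$ lies in $V$, so $A_\eps G\in H^1(\Oa)$ and $\nabla_xA_\eps G=0$. The equality then follows from \eqref{eq:scaling}, and the inequality from \eqref{eq:scaling} and Jensen's inequality.

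(ii) By \eqref{eq:scaling}, Jensen's inequality and \eqref{eq:fstar}, the linear maps $f\mapsto A_\eps f^*-f$ are bounded from $L^2(\R^{N+1})$ to $L^2(\Oa)$ uniformly in $\eps$. So it suffices to take $f\in C_c^1(\R^{N+1})$. On $Y_\eps^n$ we have $A_\eps f^*(x,y)=\fint_{\on}f(z,y)\,dz$, which differs from $f(x,y)$ by at most $C\eps\|\nabla f\|_\infty$. Since $|\Oa|\le|\Omega'|\,|Y|$, the claim follows.

(iii) Likewise, the maps $g\mapsto M_\eps g-\chi_{\omega_\eps}g$ are uniformly bounded on $L^2(\Omega')$, and $|M_\eps g-\chi_{\omega_\eps}g|\le C\eps\|\nabla g\|_\infty$ for $g\in C^1_c(\R^N)$. Thus $M_\eps g-\chi_{\omega_\eps}g\to0$ in $L^2(\Omega')$ for every $g\in L^2(\Omega')$. By \eqref{eq:theta}, $\chi_{\omega_\eps}g\rightharpoonup\theta g$.
\end{proof}

\subsection{Functionals on a thin tooth}

The next lemma is what allows the tooth to have any shape.

\begin{lemma}\label{lem:thin}
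If $r\in H^1(Y)'$ vanishes on $V$, then $\|r\|_{l,*}\to0$ as $l\to0$.
\end{lemma}

\begin{proof}
Otherwise there are $l_k\to0$ and $\psi_k$ with $\|\psi_k\|_{l_k}\le1$ and $r(\psi_k)\ge c>0$. A subsequence of $\psi_k$ converges weakly in $H^1(Y)$ to some $\psi$, and $r(\psi)\ge c$. But $\|\nabla_\xi\psi_k\|_{L^2(Y)}\le l_k$, so $\psi\in V$ and $r(\psi)=0$.
\end{proof}

\section{Derivation of the results}\label{sec:results}

\subsection{Limit problem}

\begin{prop}\label{prop:limit}
There exist $u^b\in H^1(\Ob)$, $U\in L^2(\Omega';V)$ and $q\in L^2(\Omega')$ such that, for a.e.\ $x\in\Omega'$, we have $m(U(x))=\gamma u^b(x)$ and
\begin{equation}\label{eq:cell}
\ip{U(x)}{\psi}_Y=\int_Yf^*(x)\psi+q(x)\,m(\psi)\qquad\forall\psi\in V,
\end{equation}
and such that
\begin{equation}\label{eq:body}
\ip{u^b}{\varphi}_{\Ob}=\int_{\Ob}f\varphi-\int_{\Omega'}\theta q\,\gamma\varphi\qquad\forall\varphi\in H^1(\Ob).
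\end{equation}
The unique solution of \eqref{eq:limit} is $(u^a,u^b)$, where $u^a=(1-\chi_{\Theta_0})U$.
\end{prop}

\begin{proof}
By the Riesz theorem, there are $h\in V$ and $F(x)\in V$ with
\[
\ip{h}{\psi}_Y=m(\psi),\qquad \ip{F(x)}{\psi}_Y=\int_Yf^*(x)\psi\qquad\forall\psi\in V .
\]
Since $F(x)$ is the image of $f^*(x)$ under a fixed bounded linear map, $F\in L^2(\Omega';V)$. Since $m(1)=1$, we have $h\ne0$ and $m(h)=\|h\|^2_{H^1(Y)}>0$. Put $\kappa=1/m(h)$. As $0\le\theta\le1$, the Lax--Milgram theorem gives a solution $u^b\in H^1(\Ob)$ of the Robin problem
\begin{equation}\label{eq:robin}
\ip{u^b}{\varphi}_{\Ob}+\kappa\int_{\Omega'}\theta\,\gamma u^b\,\gamma\varphi=\int_{\Ob}f\varphi+\kappa\int_{\Omega'}\theta\,m(F)\,\gamma\varphi\qquad\forall\varphi\in H^1(\Ob).
\end{equation}
Define, on the whole of $\Omega'$,
\[
q=\kappa\big(\gamma u^b-m(F)\big)\in L^2(\Omega'),\qquad U=F+qh\in L^2(\Omega';V).
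\]
Then $m(U)=m(F)+q/\kappa=\gamma u^b$. Equation \eqref{eq:cell} holds by the choice of $F$ and $h$, and \eqref{eq:body} is \eqref{eq:robin}.

In particular $(u^a,u^b)\in H(\theta)$. Let $(\varphi^a,\varphi^b)\in H(\theta)$. By \eqref{eq:body}, the first integral in \eqref{eq:limit} equals $-\int\theta q\,\gamma\varphi^b$. By \eqref{eq:cell}, the second equals $\int\theta q\,m(\varphi^a)$. They cancel by \eqref{eq:coupling}, so $(u^a,u^b)$ is a solution. The difference $(d^a,d^b)$ of two solutions, tested with itself, satisfies $\|d^b\|^2_{H^1(\Ob)}+\int\theta\|d^a\|^2_{H^1(Y)}=0$, which proves uniqueness.
\end{proof}

From now on $u^b$, $U$ and $q$ are the functions just constructed. We approximate $u_\eps$ by $u^b$ in the body and by $A_\eps U$ in the teeth. The difference between $U$ and $u^a$ is dealt with at the very end.

\subsection{Removing the jump}

\begin{lemma}\label{lem:glue}
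There exist $b_\eps\in H^1(\Oa)$ such that $\beta_\eps=\|b_\eps\|_{H^1(\Oa)}\to0$ and the function
\[
z_\eps=\begin{cases}A_\eps U+b_\eps&\text{in }\Oa,\\ u^b&\text{in }\Ob\end{cases}
\]
belongs to $H^1(\Omega_\eps)$.
\end{lemma}

\begin{proof}
Extend $u^b$ to $\tilde u\in H^1(\R^{N+1})$. Since $m(U)=\gamma u^b$, the trace of $A_\eps U$ on $\on\times\{0\}$ is the constant $c_\eps^n=\fint_{\on}\gamma u^b$. Set
\[
b_\eps(x,y)=\Big(1-\frac{y}{l_\eps^n}\Big)^{+}\big(\tilde u(x,y)-c_\eps^n\big),\qquad(x,y)\in Y_\eps^n .
\]
The trace of $A_\eps U+b_\eps$ on $\on\times\{0\}$ is then $\gamma u^b$, so $z_\eps\in H^1(\Omega_\eps)$.

On the fixed cylinder $Q=B(0,R_1)\times(0,1)$ we have
\[
\Big\|w-\int_\omega w(\xi,0)\,d\xi\Big\|_{L^2(Q)}\le C\|\nabla w\|_{L^2(Q)}\qquad\forall w\in H^1(Q).
\]
This follows from Poincar\'e's inequality, because the left side is at most $C\|w\|_{H^1(Q)}$ and does not change when a constant is added to $w$. Scaling all $N+1$ variables by $l_\eps^n$, we get
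\[
\|\tilde u-c_\eps^n\|_{L^2(Q_\eps^n)}\le C\,l_\eps^n\,\|\nabla\tilde u\|_{L^2(Q_\eps^n)},\qquad Q_\eps^n=B(\bar x_\eps^n,R_1l_\eps^n)\times(0,l_\eps^n).
\]
On $Y_\eps^n$, the function $b_\eps$ vanishes outside $Q_\eps^n$ and satisfies $|b_\eps|+|\nabla b_\eps|\le|\nabla\tilde u|+2|\tilde u-c_\eps^n|/l_\eps^n$. The cylinders $Q_\eps^n$ are disjoint, so
\[
\beta_\eps^2\le C\sum_n\int_{Q_\eps^n}|\nabla\tilde u|^2\le C\int_{\{0<y<C_0\eps\}}|\nabla\tilde u|^2\longrightarrow0 .\qedhere
\]
\end{proof}

\subsection{The residual}

For $v\in H^1(\Omega_\eps)$, define
\[
\mathcal R_\eps(v)=\ip{u^b}{v}_{\Ob}+\ip{A_\eps U}{v}_{\Oa}-\int_{\Omega_\eps}fv .
\]

\begin{prop}\label{prop:res}
There are numbers $\eta_\eps\to0$ such that $|\mathcal R_\eps(v)|\le\eta_\eps\|v\|_{H^1(\Omega_\eps)}$ for all $v\in H^1(\Omega_\eps)$.
\end{prop}

\begin{proof}
\textbf{Step 1 (An identity):} For a.e.\ $x\in\Omega'$, define $r_x\in H^1(Y)'$ by
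\[
r_x(\psi)=\ip{U(x)}{\psi}_Y-\int_Yf^*(x)\psi-q(x)\,m(\psi),\qquad\psi\in H^1(Y).
\]
By \eqref{eq:cell}, $r_x$ vanishes on $V$. Moreover $r_x$ is a bounded linear function of $(U(x),f^*(x),q(x))$, so $x\mapsto r_x$ belongs to $L^2(\Omega';H^1(Y)')$. By Lemma \ref{lem:av}(i), followed by \eqref{eq:scaling} and \eqref{eq:mean},
\begin{align*}
\ip{A_\eps U}{v}_{\Oa}&=\sum_n\int_{\on}\Big(r_x(v^n)+\int_Yf^*(x)v^n+q(x)\,m(v^n)\Big)dx\\
&=\sum_n\int_{\on}r_x(v^n)\,dx+\int_{\Oa}(A_\eps f^*)\,v+\int_{\Omega'}(M_\eps q)\,\gamma v .
\end{align*}
Adding \eqref{eq:body} with $\varphi=v$, we obtain
\begin{equation}\label{eq:identity}
\mathcal R_\eps(v)=\sum_n\int_{\on}r_x(v^n)\,dx+\int_{\Oa}(A_\eps f^*-f)\,v+\int_{\Omega'}(M_\eps q-\theta q)\,\gamma v .
\end{equation}

\noindent\textbf{Step 2 (The three terms):} Since $l_\eps^n\le C_0\eps$, we have $|r_x(v^n)|\le\|r_x\|_{C_0\eps,*}\|v^n\|_{l_\eps^n}$. By the Cauchy--Schwarz inequality and \eqref{eq:scaling}, the identity \eqref{eq:identity} gives the stated bound with
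\[
\eta_\eps=\Big(\int_{\Omega'}\|r_x\|^2_{C_0\eps,*}\,dx\Big)^{1/2}+\|A_\eps f^*-f\|_{L^2(\Oa)}+\|\gamma^*(M_\eps q-\theta q)\|_{H^1(\Ob)},
\]
where $\gamma^*:L^2(\Omega')\to H^1(\Ob)$ is the adjoint of $\gamma$.

In the first term, the integrand tends to zero a.e.\ by Lemma \ref{lem:thin} and is bounded by the integrable function $\|r_x\|_{1,*}^2$. So this term tends to zero by dominated convergence. The second term tends to zero by Lemma \ref{lem:av}(ii). The third does so by Lemma \ref{lem:av}(iii), because $\gamma^*$ is compact.
\end{proof}

\subsection{Strong convergence}

\begin{proof}[\textbf{Proof of Theorem \ref{thm:main}}]
Proposition \ref{prop:limit} gives existence, uniqueness and $u^a\in L^2(\Omega';V)$. By Lemma \ref{lem:av}(i), $\bar u_\eps^a=A_\eps u^a\in H^1(\Oa)$.

Let $e_\eps=z_\eps-u_\eps\in H^1(\Omega_\eps)$, with $z_\eps$ as in Lemma \ref{lem:glue}. By \eqref{eq:main} and Proposition \ref{prop:res},
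\[
\|e_\eps\|^2_{H^1(\Omega_\eps)}=\ip{z_\eps}{e_\eps}_{\Omega_\eps}-\int_{\Omega_\eps}fe_\eps=\mathcal R_\eps(e_\eps)+\ip{b_\eps}{e_\eps}_{\Oa}\le(\eta_\eps+\beta_\eps)\,\|e_\eps\|_{H^1(\Omega_\eps)} .
\]
In the body, $u^b-u_\eps=e_\eps$, so
\[
\|u_\eps-u^b\|_{H^1(\Ob)}\le\eta_\eps+\beta_\eps\longrightarrow0 .
\]
In the teeth, $\bar u_\eps^a-u_\eps=e_\eps-b_\eps-A_\eps(\chi_{\Theta_0}U)$, so Lemma \ref{lem:av}(i) gives
\[
\|u_\eps-\bar u_\eps^a\|_{H^1(\Oa)}\le\eta_\eps+2\beta_\eps+\Big(\int_{\Theta_0}\chi_{\omega_\eps}(x)\,\|U(x)\|^2_{H^1(Y)}\,dx\Big)^{1/2}.
\]
Since $\|U\|^2_{H^1(Y)}\in L^1(\Omega')$, assumption \eqref{eq:theta} shows that the last integral tends to $\int_{\Theta_0}\theta\,\|U\|^2_{H^1(Y)}=0$. This completes the proof.
\end{proof}

\begin{thebibliography}{99}

\bibitem{AP} S. Aiyappan and K. Pettersson, \emph{Homogenization of a locally periodic oscillating boundary}, arXiv:1904.11692.

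\bibitem{AD} J. M. Arrieta and J. Dom\'inguez-de-Tena, \emph{A brush problem. Homogenization involving thin domains and PDEs in graphs}, arXiv:2601.18430 (2026).

\bibitem{BC} R. Brizzi and J.-P. Chalot, \emph{Boundary homogenization and Neumann boundary value problem}, Ricerche Mat. 46 (1997), 341--387.

\bibitem{CDG} D. Cioranescu, A. Damlamian and G. Griso, \emph{The Periodic Unfolding Method}, Springer, 2018.

\bibitem{GGM} A. Gaudiello, O. Guib\'e and F. Murat, \emph{Homogenization of the brush problem with a source term in $L^1$}, Arch. Ration. Mech. Anal. 225 (2017), 1--64.

\bibitem{M} T. A. Mel'nyk, \emph{Homogenization of the Poisson equation in a thick periodic junction}, Z. Anal. Anwend. 18 (1999), 953--975.

\bibitem{M2} T. A. Mel'nyk, \emph{Asymptotic approximation for the solution to a semi-linear parabolic problem in a thick fractal junction}, arXiv:1408.2717.

\bibitem{N} J. Ne\v{c}as, \emph{Direct Methods in the Theory of Elliptic Equations}, Springer, 2012.

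\bibitem{PR} M. Prizzi and K. P. Rybakowski, \emph{The effect of domain squeezing upon the dynamics of reaction-diffusion equations}, J. Differential Equations 173 (2001), 271--320.

\bibitem{QV} A. Quarteroni and A. Valli, \emph{Domain Decomposition Methods for Partial Differential Equations}, Oxford University Press, 1999.

\bibitem{Si} B. Simon, \emph{A canonical decomposition for quadratic forms with applications to monotone convergence theorems}, J. Funct. Anal. 28 (1978), 377--385.

\bibitem{S} G. Strang, \emph{Variational crimes in the finite element method}, in: The Mathematical Foundations of the Finite Element Method with Applications to Partial Differential Equations (A. K. Aziz, ed.), Academic Press, 1972, 689--710.

\end{thebibliography}

\end{document}
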